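\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip,enumerate,hyperref}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{A sharp threshold for cell polarization in a Becker-D\"oring type model with membrane diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \textbf{Abstract}
We study the cell polarization model of Pohl and Niethammer when clusters diffuse on the membrane and recruitment is modulated by a spatial signal. Clusters of size $n$ exchange molecules with the cytosol at a rate proportional to $n^\lambda$ and have diffusivity proportional to $n^{-\delta}$. If $\lambda+\delta>1$, we prove that all of the excess mass concentrates where the signal is maximal, however weak the signal is. If $\lambda+\delta\le1$, no concentration takes place. If $\lambda+\delta<1$, the mass becomes uniformly distributed and the critical mass takes a different value. For a nondegenerate signal on a surface, $\lambda<1$ and $1<\lambda+\delta<3$, we also obtain matching upper and lower bounds for the size of the clusters and for the radius of the polar cap.

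\textbf{Keywords} \textit{Becker-D\"oring equations}, \textit{cell polarization}, \textit{coarsening rates}, \textit{long-time behaviour}}

\section{Introduction}

A cell polarizes by collecting a signalling molecule in a small region of its membrane. A minimal mechanism, put forward by Altschuler, Angenent, Wang and Wu \cite{AAWW}, is that molecules on the membrane recruit further molecules from a finite, well-mixed pool in the cytosol. In the deterministic version of their model, however, diffusion along the membrane prevents a polarized state from persisting.

Pohl and Niethammer \cite{PN} proposed to let the molecules on the membrane form clusters, which grow and shrink by one molecule at a time at rates proportional to $n^\lambda$. They showed that above a critical mass the excess escapes to ever larger clusters, and that for $\lambda=1$ it does so self-similarly. Their model has no space variable, and polarization is identified with the appearance of large clusters. Whether these clusters gather at one site is left open, and the inclusion of diffusion on the membrane is suggested in \cite{PN} as a further problem. The purpose of this paper is to decide when clustering produces polarity in space.

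Let the membrane $\Gamma$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d$ and volume one. We write $c_n(t,x)$ for the concentration of clusters of size $n$ at $x\in\Gamma$ and $f(t)$ for the concentration in the cytosol. We consider
\begin{equation}\label{system}
\begin{aligned}
\partial_tc_n&=D_n\Delta c_n+J_{n-1}-J_n,\quad n\ge1,\\
\partial_tf&=-\int_\Gamma\sum_{n=0}^\infty J_n\dd x=\int_\Gamma(1-\kappa f)\sum_{n=1}^\infty n^\lambda c_n\dd x,
\end{aligned}
\end{equation}
with
\begin{equation}\label{fluxes}
J_0=-c_1,\qquad J_n=\kappa(x)fn^\lambda c_n-(n+1)^\lambda c_{n+1},\qquad D_n=Dn^{-\delta},\quad n\ge1.
\end{equation}
Here $\lambda\in[0,1]$, $\delta\ge0$ and $D>0$. The smooth function $\kappa>0$ is the strength of the feedback, and its dependence on $x$ represents a signal or an imperfection of the membrane. For constant $\kappa$, integration over $\Gamma$ gives the model of \cite{PN}. We set
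\[
\kappa_*=\max_\Gamma\kappa,\qquad\bar\kappa=\int_\Gamma\kappa\dd x,\qquad m(t,x)=\sum_{n=1}^\infty nc_n(t,x),\qquad Z(t)=\int_\Gamma\sum_{n=1}^\infty c_n(t,x)\dd x.
\]
Thus $m$ is the density of molecules on the membrane and $Z$ is the number of clusters. The initial data are always nonnegative, with
\begin{equation}\label{data}
0\not\equiv m(0,\cdot)\in L^\infty(\Gamma),\qquad\rho\coloneqq f(0)+\int_\Gamma m(0,x)\dd x.
\end{equation}
By a solution we mean a nonnegative mild solution that is continuous in time for the norm $|f|+\sum_nn\|c_n\|_{L^1}$.

\begin{proposition}\label{P.existence}
The problem \eqref{system}--\eqref{data} has a global solution. Every solution satisfies $f(t)+\int_\Gamma m(t,x)\dd x=\rho$ and $n^\lambda c_n\le\|m(0)\|_{L^\infty}$.
\end{proposition}

The long-time theory of the classical Becker-D\"oring equations, with or without diffusion \cite{BCP,LW}, is built on a free energy that comes from detailed balance. The same holds for the description of the large clusters in \cite{N03}. Our system has no detailed balance: clusters of size one dissolve irreversibly, and a cluster can grow at one place and shrink at another.

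Two effects compete in \eqref{system}. Since all clusters draw on the same pool, those at larger values of $\kappa$ grow at the expense of the others, while diffusion moves them away from these places. A cluster of size $n$ needs a time of order $n^{1-\lambda}$ to double its size and a time of order $n^\delta$ to cross the membrane. Our main result shows that the comparison of these two times decides the outcome for all data.

\begin{theorem}\label{T.main}
Let $(f,c)$ be a solution of \eqref{system}--\eqref{data}. Then $Z(t)\to0$ as $t\to\infty$, and the following holds.
\begin{enumerate}
\item If $\lambda+\delta>1$, then $f(t)\to\min(\rho,1/\kappa_*)$, and $\int_{\Gamma\setminus O}m(t,x)\dd x\to0$ for every open set $O\supset\{\kappa=\kappa_*\}$. In particular, if $\kappa$ is maximal at a single point $x_*$, then
\[
m(t,\cdot)\rightharpoonup\Big(\rho-\frac1{\kappa_*}\Big)_+\delta_{x_*}\qquad\text{in the sense of measures.}
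\]
\item If $\lambda+\delta\le1$, then $\{m(t,\cdot):t\ge0\}$ is relatively compact in $L^1(\Gamma)$. Hence no part of the mass concentrates on a null set, even along a sequence of times.
\item If $\lambda+\delta<1$, then $f(t)\to\min(\rho,1/\bar\kappa)$, and $m(t,\cdot)$ converges in $L^1(\Gamma)$ to the constant $(\rho-1/\bar\kappa)_+$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\lambda=1$ and $\delta=0$ one has $\partial_tm=D\Delta m+(\kappa f-1)m$. This is the deterministic model of \cite{AAWW} without spontaneous association and with a variable feedback rate. It lies exactly on the critical line. Any power-law decrease of the mobility with the cluster size therefore leads to complete polarization, however large $D$ is and however little $\kappa$ varies.
\end{remark}

Concentration at the maxima of a signal has been proved for the obstacle problems that Niethammer, R\"oger and Vel\'azquez derived from a different model of polarization \cite{NRV,NRV2}. There it occurs in the limit of vanishing mass, whereas in Theorem~\ref{T.main} all parameters are fixed. The underlying sorting of droplets by a gradient is known in the physics literature, see Weber, Lee and J\"ulicher \cite{WLJ}. We are not aware of an earlier rigorous result of this kind for cluster equations, or of an earlier appearance of the threshold.

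We next ask how fast the clusters grow and how fast the cap shrinks. Let
\[
\beta=\frac{\lambda+\delta-1}2,\qquad\gamma=\frac{1-\lambda+\delta}2,\qquad\alpha=\frac{1-\lambda}\gamma=1-\frac\beta\gamma.
\]

\begin{theorem}\label{T.rates}
Let $\lambda<1$ and $0<\beta<\min(1,2/d)$. Suppose that $\kappa$ is maximal only at $x_*$, that its Hessian there is negative definite, that $\rho>1/\kappa_*$ and that $\sum_nn^{2-\lambda}\|c_n(0)\|_{L^1}<\infty$. Then for all large $t$
\begin{equation}\label{rates1}
Z(t)\asymp t^{-1/\gamma},\qquad\int_\Gamma\sum_{n=1}^\infty n^{2-\lambda}c_n(t,x)\dd x\asymp t^\alpha,\qquad\int_0^t\Big(f(s)-\frac1{\kappa_*}\Big)\dd s\asymp t^\alpha.
\end{equation}
Moreover, $R(t)^2\coloneqq\int_\Gamma\operatorname{dist}(x,x_*)^2m(t,x)\dd x$ satisfies
\begin{equation}\label{rates2}
R(t)^2\gtrsim t^{-\beta/\gamma},\qquad\frac1t\int_0^tR(s)^2\dd s\lesssim t^{-\beta/\gamma}.
\end{equation}
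If in addition $\delta\le1$, then $R(t)^2\asymp t^{-\beta/\gamma}$.
\end{theorem}

On a surface the condition on $\beta$ reads $1<\lambda+\delta<3$. The first two relations in \eqref{rates1} say that the excess mass is carried by clusters of size $t^{1/\gamma}$. This is larger than the diffusive scale $t^{1/(2-\lambda)}$ of the homogeneous problem, compare \cite{ES,PN}. For example, $\lambda=\frac12$ and $\delta=1$ give clusters of size $t^{4/3}$ in a cap of radius $t^{-1/6}$. The bounds \eqref{rates1} are two-sided and hold at every large time, in contrast to coarsening estimates of Kohn-Otto type \cite{KO}.

We do not prove convergence to a self-similar profile on these scales. The rates for $\lambda=1$, the limit of $f$ on the critical line and the effect of spontaneous association also remain open.

Proposition~\ref{P.existence} and Theorem~\ref{T.main} are proved in Section~\ref{S.main}, and Theorem~\ref{T.rates} in Section~\ref{S.rates}. The letters $C$ and $b$ stand for large and small positive constants. They may depend on the coefficients and the solution, but not on time, position or cluster size. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ refer to such constants.

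\section{Proof of Theorem \ref{T.main}}\label{S.main}

Once $f$ is known, the equations for $c_n$ are linear and describe a single cluster that moves and changes size at random. We use this description throughout. We write $z=1/\kappa$ for the value of $f$ at which growth and dissolution balance, $z_*=1/\kappa_*$ for its minimum, and
\[
\av\varphi_t=\sum_{n=1}^\infty\int_\Gamma\varphi(x,n)c_n(t,x)\dd x.
\]
Test functions are extended by $\varphi(x,0)=0$.

\subsection{A tagged cluster}

For a bounded continuous function $f\ge0$, let $(X_t,N_t)$ be the Markov process on $\Gamma\times\mathbb N_0$ which is absorbed at $N=0$ and has for $n\ge1$ the generator
\[
\LL\varphi=D_n\Delta\varphi(x,n)+\kappa(x)f(t)n^\lambda\big(\varphi(x,n+1)-\varphi(x,n)\big)+n^\lambda\big(\varphi(x,n-1)-\varphi(x,n)\big).
\]
Let $\PP_{s,x,n}$ be its law when started from $(x,n)$ at time $s$. It is constructed from independent Poisson clocks and a Brownian motion $B$ with generator $\Delta$, in such a way that
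\begin{equation}\label{clock}
X_t=B_{Q_t},\qquad Q_t=\int_s^tD_{N_\tau}\dd\tau.
\end{equation}
The size is dominated by a linear birth process. Hence there is no explosion, and $\EE_{s,x,n}\sup_{t\le T}N_t^q\le C_Tn^q$ for $1\le q\le2$. We denote by $\PP$ the finite measure $\sum_n\int c_n(0,x)\PP_{0,x,n}\dd x$ and by $\EE$ the corresponding integral.

\begin{proof}[Proof of Proposition \ref{P.existence}]
Let $c[f](t)$ be the density of $(X_t,N_t)$ under $\PP$ on $\{n\ge1\}$. Decomposing by the number of jumps shows that $c[f]$ is the minimal nonnegative solution of the linear equations. In terms of $g_n=n^\lambda c_n$ and $g_0=0$ these read
\begin{equation}\label{geq}
n^{-\lambda}(\partial_t-D_n\Delta)g_n=\kappa f(g_{n-1}-g_n)+(g_{n+1}-g_n).
\end{equation}
Positive constants are supersolutions, so $n^\lambda c_n[f]\le\|m(0)\|_{L^\infty}$.

If $(f,c)$ is a solution, then $e=c-c[f]\ge0$ satisfies
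\[
\sum_{n<K}\|e_n(t)\|_{L^1}\le\int_0^tK^\lambda\|e_K\|_{L^1}\dd s\to0\qquad\text{as }K\to\infty.
\]
Thus $c=c[f]$, and Dynkin's formula gives
\begin{equation}\label{weak}
\av\varphi_t=\EE\varphi(X_t,N_t),\qquad\partial_t\av\varphi_t=\av{\LL\varphi}_t
\end{equation}
whenever $|\varphi|+|\LL\varphi|\lesssim n^q$ with $1\le q\le2$ and $\av{n^q}_0<\infty$. The choice $\varphi=n$ yields conservation of mass.

For existence, take $f\in C([0,1])$ with values in $[0,\max(\rho,\max z)]$ and solve $\tilde f'=\int(1-\kappa\tilde f)\sum_nn^\lambda c_n[f]\dd x$ with the prescribed initial value. Then $\tilde f$ takes values in the same interval and is Lipschitz, uniformly in $f$. The processes for $f_1$ and $f_2$ started from size $n$ can be coupled to agree on $[0,1]$ except with probability $Cn\|f_1-f_2\|_\infty$. Together with the domination by a birth process, this shows that $f\mapsto\tilde f$ is continuous. Schauder's theorem gives a solution on $[0,1]$, which is continued by repeating the argument.
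\end{proof}

We measure size by $y(n)=\sum_{k=1}^nk^{-\lambda}$. Since $\LL y=\kappa f(\frac n{n+1})^\lambda-1$, under $\PP_{s,x,n}$ we have up to absorption
\begin{equation}\label{yeq}
y(N_t)=y(n)+\int_s^t\big(\kappa(X_\tau)f(\tau)-1-e_\tau\big)\dd\tau+M_t,\qquad0\le e_\tau\le\frac C{N_\tau}.
\end{equation}
Here $M$ is a martingale with jumps of size at most one, whose predictable quadratic variation satisfies $W_t\le C\int_s^tN_\tau^{-\lambda}\one_{N_\tau\ge1}\dd\tau$. Therefore
\begin{equation}\label{expmart}
\exp(\theta M_t-\theta^2W_t)\quad\text{is a supermartingale for }|\theta|\le1.
\end{equation}
In particular, for each $b>0$ there is $\theta>0$ such that, uniformly in the starting point,
\begin{equation}\label{xi}
\xi_b\coloneqq\sup_{t\ge s}\big(|M_t|-b(t-s)\big)\qquad\text{satisfies}\qquad\PP_{s,x,n}(\xi_b>a)\le2e^{-\theta a}.
\end{equation}

\begin{lemma}\label{L.basic}
\begin{enumerate}[(i)]
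\item The function $f$ is nondecreasing while $f\le z_*$, and $\inf_{t\ge1}f(t)>0$. For $t>0$ all $c_n$ are strictly positive.
\item $Z$ is nonincreasing, and $\int_T^\infty\av{\one_{n\le n_0}}_t\dd t\le C(n_0)Z(T)$ for all $n_0$ and $T$.
\item $Z(t)\to0$ and $\int_0^\infty\av{n^{\lambda-2}}_t\dd t<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the equation for $f$ and the strong maximum principle. For (ii) we use $\partial_t\av{\one_{n\ge k}}=\int J_{k-1}\dd x$. This gives $Z'=-\int g_1\dd x$ and
\[
\int_T^\infty\|g_k\|_{L^1}\dd t\le Z(T)+\kappa_*\rho\int_T^\infty\|g_{k-1}\|_{L^1}\dd t,
\]
and we conclude by induction.

For (iii), let $\Phi(g)=g\log g$, so that $\Phi'(g)(h-g)\le\Phi(h)-\Phi(g)-(\sqrt h-\sqrt g)^2$. The $g_n$ are bounded, and hence are classical solutions for $t>0$. We multiply \eqref{geq} by $\Phi'(g_n)$, integrate, and sum over $n\le K$. The sum telescopes to
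\[
\partial_t\sum_{n\le K}n^{-\lambda}\!\int\Phi(g_n)+\sum_{n\le K}\int(\sqrt{g_{n+1}}-\sqrt{g_n})^2\le\int\big(\Phi(g_{K+1})-\kappa f\Phi(g_K)-\Phi(g_1)\big).
\]
For bounded $g\ge0$ and any $a\ge0$ we have $|\Phi(g)|\le(C+a)g+e^{-a}$. Taking $a=n$ shows that $\sum_nn^{-\lambda}\int|\Phi(g_n)|\le C$. Taking $a=2\log(2+t)$ shows that $\int|\Phi(g_1)|\le-CZ'\log(2+t)+(2+t)^{-2}$. After integration in time, the terms with $g_K$ and $g_{K+1}$ vanish as $K\to\infty$ by dominated convergence. Hardy's inequality $\sum_{n\ge1}n^{-2}g_n\le4\sum_{n\ge0}(\sqrt{g_{n+1}}-\sqrt{g_n})^2$ and an integration by parts now give
\begin{equation}\label{hardy}
\int_0^T\av{n^{\lambda-2}}_t\dd t\le C+C\int_0^T\frac{Z(t)}{2+t}\dd t.
\end{equation}
By Jensen's inequality $\av{n^{-2}}\ge Z^3/\rho^2$. Hence $TZ(T)^3\lesssim\log(2+T)$. It follows that $Z\to0$ and that the right-hand side of \eqref{hardy} is bounded.
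\end{proof}

\subsection{Polarization: proof of part 1}

In this subsection $\lambda+\delta>1$. For a convex function $\eta$ we set
\[
\psi=\eta'(z),\qquad H(t)=\eta(f(t))+\int_\Gamma\psi\,m(t,x)\dd x.
\]
Then \eqref{weak} gives
\begin{equation}\label{energy}
H'=-\av{\mathcal D}+\av{nD_n\Delta\psi},\qquad\mathcal D=n^\lambda\kappa\,(f-z)\big(\eta'(f)-\eta'(z)\big)\ge0.
\end{equation}
These functionals are spatial analogues of those of Collet, Goudon and Vasseur for the Lifshitz-Slyozov equation \cite{CGV}. They are not monotone, because of the diffusion term. The main step is to show that this term is integrable in time. The reason is that diffusion makes $z(X_t)$ random while $f(t)$ is deterministic, so that it forces dissipation wherever $\nabla z\ne0$.

By Sard's theorem the critical values of $z$ form a compact null set. Hence there are intervals $[\ell,\ell']\subset(z_*,z_*+1)$ without critical values and with $\ell'$ arbitrarily close to $z_*$. We fix one of them, set $\varepsilon=(\lambda+\delta-1)/3$, choose an integer $k\ge1+6/\varepsilon$, and define $\eta$ by
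\[
\eta''(s)=\big((s-\ell)(\ell'-s)\big)_+^k,\qquad\eta=0\ \text{ on }(-\infty,\ell].
\]

\begin{lemma}\label{L.absorb}
The function $\mathcal E=nD_n|\Delta\psi|$ satisfies $\int_0^\infty\av{\mathcal E}_t\dd t<\infty$. Consequently $H(t)$ converges as $t\to\infty$.
\end{lemma}

\begin{proof}
The second claim follows from the first by \eqref{energy}, since $H\ge0$. If $\lambda+\delta\ge3$, then $\mathcal E\lesssim n^{\lambda-2}$ and Lemma~\ref{L.basic} applies. We may therefore assume $\varepsilon<1$.

Let $h=((z-\ell)(\ell'-z))_+$, which is a $1$-Lipschitz function of $z$. Then
\begin{equation}\label{ED}
\mathcal E\lesssim nD_nh^{k-1},\qquad\mathcal D\gtrsim n^\lambda h^k|f-z|\min(|f-z|,h).
\end{equation}
For a large $n_0$ let $\mathcal A=\{(x,n):n\ge n_0,\ h(x)\ge n^{-\varepsilon/2}\}$. Outside $\mathcal A$ we have $\mathcal E\le C(n_0)n^{-2}$ by the choice of $k$, and this contribution is integrable by Lemma~\ref{L.basic}.

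Start the process at time $s$ from $(x,n)\in\mathcal A$, write $h=h(x)$, and set
\[
w=n^{-\varepsilon},\qquad\tau=\tau(n)=n^{1-\lambda+\varepsilon},\qquad\text{so that}\qquad D_n\tau=Dw^2,\quad w\tau=n^{1-\lambda}.
\]
Let $\sigma$ be the first time at which $t=s+\tau$, or $|N_t-n|\ge n/2$, or $|z(X_t)-z(x)|\ge h/2$. We call $[s,\sigma)$ a block. In a block we have $h/2\le h(X_t)\le3h/2$, and so $|\nabla z(X_t)|\gtrsim1$.

{\bf Step 1:} We claim that, if $n_0$ is large, there is $b_1>0$ independent of $n_0$ with
\begin{equation}\label{Ibound}
I\coloneqq\EE_{s,x,n}\int_s^\sigma|f(t)-z(X_t)|\dd t\ge b_1w\tau.
\end{equation}
By It\^o's formula $z(X_{t\wedge\sigma})=z(x)+Y_t+O(w^2)$, where $Y$ is a continuous martingale with quadratic variation comparable to $D_n(t\wedge\sigma-s)$. Splitting $N$ into its drift and martingale parts gives $\EE_{s,x,n}|N_\sigma-n|\lesssim n^\lambda I+(n^\lambda\tau)^{1/2}$. By the inequalities of Markov and Chebyshev,
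\begin{equation}\label{p0}
p_0\coloneqq\PP_{s,x,n}(\sigma<s+\tau)\lesssim\frac I{w\tau}+n^{(\varepsilon-1)/2}+\frac{w^2}{h^2}.
\end{equation}
The last two terms are small for large $n_0$.

Suppose that $p_0\le\frac12$ and $s+\tau/2\le t\le s+\tau$. For every real $a$, the second moment of $Y_t-a$ is at least $bw^2+a^2$ and the fourth is at most $C(w^2+a^2)^2$. The Paley-Zygmund inequality gives $b_0\in(0,\frac12)$, independent of $a$, such that $|Y_t-a|\ge b_0w$ with probability at least $2b_0$. We take $a=f(t)-z(x)$. If $p_0\le b_0$, then with probability at least $b_0$ we have both $\sigma=s+\tau$ and $|f(t)-z(X_t)|\ge b_0w/2$. Integrating over $t$ gives \eqref{Ibound}. If $p_0>b_0$, then \eqref{Ibound} follows from \eqref{p0}.

{\bf Step 2:} Let $v_0=b_1w/2$, which is at most $h/2$ for large $n_0$. Since $v\min(v,h/2)\ge v_0v-v_0^2$ for $v\ge0$, we deduce from \eqref{ED} and \eqref{Ibound} that
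\[
\EE_{s,x,n}\int_s^\sigma\mathcal D\dd t\gtrsim n^\lambda h^k(v_0I-v_0^2\tau)\gtrsim nwh^k,\qquad\EE_{s,x,n}\int_s^\sigma\mathcal E\dd t\lesssim nw^2h^{k-1}.
\]
As $w/h\le n^{-\varepsilon/2}$, we can fix $n_0$ such that
\begin{equation}\label{block}
\EE_{s,x,n}\int_s^\sigma\mathcal E\dd t\le\frac12\,\EE_{s,x,n}\int_s^\sigma\mathcal D\dd t.
\end{equation}

{\bf Step 3:} Along each path we start a block whenever the process is in $\mathcal A$ and no block is running. The blocks are disjoint. Only finitely many meet $[0,T]$, since $X$ is continuous and $N$ has finitely many jumps.

Whether a block started from $(s,x,n)$ satisfies $s+\tau(n)\le T$ is known at time $s$. To these blocks we apply \eqref{block} and the strong Markov property. At a time $t\le T$ in any other block we have $1+T-t\lesssim N_t^{1-\lambda+\varepsilon}$, and hence
\[
\mathcal E\lesssim N_t\,(1+T-t)^{-\delta/(1-\lambda+\varepsilon)}.
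\]
Since $\delta=1-\lambda+3\varepsilon$ and $\EE N_t\le\rho$, the contribution of these times is bounded uniformly in $T$. Using \eqref{energy} we arrive at
\[
\int_0^T\av{\mathcal E}\dd t\le C+\frac12\int_0^T\av{\mathcal D}\dd t\le C+\frac12H(0)+\frac12\int_0^T\av{\mathcal E}\dd t.\qedhere
\]
\end{proof}

To identify the limit of $H$, we first show that $f$ cannot stay above $z_*$ on average.

\begin{lemma}\label{L.seed}
For every $\ell_0>z_*$ we have $\inf_{t\ge0}\int_0^t(f-\ell_0)\dd s=-\infty$.
\end{lemma}

\begin{proof}
Suppose that the infimum is finite. Choose a small ball $O$ around a maximum point of $\kappa$, an integer $n_1$ and $b>0$ such that $\kappa(x)(\frac n{n+1})^\lambda\ge(1+2b)/\ell_0$ for $x\in O$ and $n\ge n_1$. Start the process at time $1$ with a large size $n$, in the concentric ball of half the radius. Let $\zeta$ be the exit time from $O\times\{n\ge n_1\}$. By \eqref{yeq} and \eqref{xi}, with probability at least $\frac34$,
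\[
y(N_t)\ge y(n)-C+b(t-1)\qquad\text{for all finite }t\le\zeta.
\]
Let $n'$ be the least integer with $y(n')\ge y(n)-C$. On the above event
\[
Q_\zeta\le b^{-1}\sum_{j\ge n'}D_jj^{-\lambda},
\]
which tends to zero as $n\to\infty$ because $\lambda+\delta>1$. For large $n$ the Brownian motion in \eqref{clock} stays in $O$ for this length of time with probability at least $\frac34$. So with probability at least $\frac12$ we have $\zeta=\infty$ and $N_t\to\infty$. Since $c_n(1,\cdot)>0$, Fatou's lemma contradicts $\EE N_t\le\rho$.
\end{proof}

\begin{lemma}\label{L.dissolve}
Let $0<\ell_0<\ell$. Let $\psi\in C^2(\Gamma)$ be any nonnegative function that vanishes on $\{z<\ell\}$ and satisfies $\int_0^\infty\av{nD_n|\Delta\psi|}\dd t<\infty$. If $T_j\to\infty$ and $\int_t^{T_j}(f-\ell_0)\dd s\le0$ for all $t\le T_j$, then $\int_\Gamma\psi\,m(T_j)\dd x\to0$.
\end{lemma}

\begin{proof}
Let $T=T_j$, and let $\tilde N$ be the size process with $\kappa$ replaced by the constant $1/\ell$. The function $\chi(t,n)=\EE_{t,n}\tilde N_T$ solves the backward equation for $\tilde N$. It is nondecreasing in $n$, since two copies of a birth and death chain can be coupled without crossing.

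With $2b=1-\ell_0/\ell$ we have $\int_t^T(f/\ell-1)\dd s\le-2b(T-t)$. If $\lambda=1$, this gives $\chi(t,n)\le ne^{-2b(T-t)}$. If $\lambda<1$, then \eqref{yeq} gives $y(\tilde N_T)\le(y(n)+\xi_b-b(T-t))_+$, where $y(n)\asymp n^{1-\lambda}$ and $\xi_b$ satisfies \eqref{xi}. In both cases $\chi\le Cn$ uniformly in $t$ and $j$, and $\chi(t,n)\to0$ as $j\to\infty$ for fixed $t$ and $n$.

Since $\kappa\le1/\ell$ wherever $\psi>0$,
\[
(\partial_t+\LL)(\psi\chi)=D_n\chi\Delta\psi+\psi\Big(\kappa-\frac1\ell\Big)fn^\lambda\big(\chi(t,n+1)-\chi(t,n)\big)\le CnD_n|\Delta\psi|.
\]
Dynkin's formula, with localization and Fatou's lemma, yields for $t_0<T$
\[
\int_\Gamma\psi\,m(T)\dd x\le\av{\psi\chi(t_0,\cdot)}_{t_0}+C\int_{t_0}^\infty\av{nD_n|\Delta\psi|}\dd t.
\]
We let $j\to\infty$, using dominated convergence, and then $t_0\to\infty$.
\end{proof}

{\bf Conclusion:} Fix $\ell_0\in(z_*,\ell)$. By Lemma~\ref{L.seed} there are times $T_j\to\infty$ at which $\int_0^t(f-\ell_0)\dd s$ attains its minimum over $[0,T_j]$. At these times $f(T_j)\le\ell_0$, so $\eta(f(T_j))=0$. Lemmas~\ref{L.absorb} and~\ref{L.dissolve} give $H(T_j)\to0$, and hence $H(t)\to0$. Thus $\limsup f\le\ell$, and the mass in $\{z\ge\ell'\}$ tends to zero. As $\ell'$ is arbitrarily close to $z_*$, this proves the concentration and shows that $\limsup f\le z_*$.

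If $f$ is at least $z_*$ at some time, it remains so and converges to $z_*$. Otherwise $f$ increases to some $f_\infty\le z_*$. If $f_\infty<z_*$, then Lemma~\ref{L.dissolve} with $\psi=1$, $\ell=z_*$ and $\ell_0=f_\infty$ shows that $f_\infty=\rho$. Since $f\le\rho$, the limit is $\min(\rho,z_*)$ in every case. \qed

\subsection{Absence of concentration: proof of part 2}

Let $\lambda+\delta\le1$. We show that for $T\ge1$ there is a decomposition $m(T)=m^\flat(T)+m^\sharp(T)$ into nonnegative functions with
\begin{equation}\label{split}
\|\nabla m^\flat(T)\|_{L^1}\lesssim\av{n^{\lambda+\delta}}_T,\qquad\|m^\sharp(T)\|_{L^1}\to0\quad\text{as }T\to\infty.
\end{equation}
Since $W^{1,1}(\Gamma)$ embeds compactly into $L^1(\Gamma)$ and $m$ is continuous in time, this implies part 2.

Let $\zeta_j$, $j\ge0$, be the piecewise linear hat function with support $[2^{j-1},2^{j+1}]$ and $\zeta_j(2^j)=1$. Then $m=\sum_jm_j$ with $m_j=\sum_nn\zeta_j(n)c_n$. Let $\mu_j(t)$ and $\tilde\mu_j(t)$ be the total masses of the clusters with sizes in $[2^{j-1},2^{j+1}]$ and $[2^{j-2},2^{j+2}]$. Set $\tau_j=\theta2^{j(1-\lambda)}$ with a small $\theta\in(0,1)$.

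While its size stays in the larger range, a cluster makes on average at most $C\theta2^j$ jumps in a time $\tau_j$. For small $\theta$, a cluster that starts in the smaller range therefore remains in the larger one with probability at least $\frac12$. This means that
\begin{equation}\label{persist}
\mu_j(T-s)\le C\tilde\mu_j(T)\qquad\text{for }0\le s\le\tau_j\le T.
\end{equation}
Let $S_n(s)=n\zeta_j(n)e^{sD_n\Delta}$ and $S_0=0$. Duhamel's formula and summation by parts give
\[
m_j(T)=\sum_{n\ge1}S_n(\tau_j)c_n(T-\tau_j)+\int_0^{\tau_j}\sum_{n\ge0}\big(S_{n+1}(s)-S_n(s)\big)J_n(T-s)\dd s.
\]
We use the standard heat kernel bounds
\[
\|\nabla e^{s\Delta}\|_{L^1\to L^1}+s\|\nabla\Delta e^{s\Delta}\|_{L^1\to L^1}\lesssim\Theta(s)\coloneqq s^{-1/2}e^{-bs}.
\]
The functions $n\zeta_j(n)$ are uniformly Lipschitz and $n|D_{n+1}-D_n|\lesssim D_n$. Hence $\nabla(S_{n+1}(s)-S_n(s))$ has norm at most $C\Theta(b2^{-j\delta}s)$. The $L^1$ norms of the fluxes that occur add up to at most $C2^{j(\lambda-1)}\mu_j(T-s)$. With \eqref{persist} we obtain
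\[
\|\nabla m_j(T)\|_{L^1}\lesssim\Big(\Theta\big(b2^{j(1-\lambda-\delta)}\big)+2^{j(\lambda+\delta-1)}\Big)\tilde\mu_j(T)\lesssim2^{j(\lambda+\delta-1)}\tilde\mu_j(T).
\]
So $m^\flat=\sum_{\tau_j\le T}m_j$ satisfies the first estimate in \eqref{split}.

If $\lambda=1$, the remainder $m^\sharp$ vanishes. If $\lambda<1$, it involves only sizes with $y(n)\ge n^{1-\lambda}\ge T/(2\theta)\ge2\kappa_*\rho T$, provided $\theta$ is small. By \eqref{yeq}, $y(N_T)\le y(N_0)+\xi_1+\kappa_*\rho T$. Therefore
\[
\|m^\sharp(T)\|_{L^1}\lesssim\EE\Big[(y(N_0)+\xi_1)^{1/(1-\lambda)}\,\one_{y(N_0)+\xi_1\ge\kappa_*\rho T}\Big],
\]
which tends to zero by \eqref{xi} and dominated convergence. \qed

\subsection{Homogenization: proof of part 3}

Let $\lambda+\delta<1$. Then $\av{n^{\lambda+\delta}}\le\rho^{\lambda+\delta}Z^{1-\lambda-\delta}\to0$. By \eqref{split} and Poincar\'e's inequality, $m(t)-(\rho-f(t))\to0$ in $L^1(\Gamma)$. It remains to find the limit of $f$.

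Let $\chi$ solve $D\Delta\chi=\bar\kappa-\kappa$, and for $\ell>0$ let $\varphi=n+\ell\chi(x)n^{\lambda+\delta}$. Then $\av\varphi_t=\rho-f(t)+o(1)$ and
\[
\LL\varphi=n^\lambda\big(\kappa(f-\ell)+\bar\kappa\ell-1+O(n^{\lambda+\delta-1})\big).
\]
Thus, with constants depending on $\ell$,
\begin{equation}\label{corrector}
\LL\varphi\ge bn^\lambda-C\one_{n\le n_0}\ \text{ if }f\ge\ell>\frac1{\bar\kappa},\qquad\LL\varphi\le-bn^\lambda+C\one_{n\le n_0}\ \text{ if }f\le\ell<\frac1{\bar\kappa}.
\end{equation}
The error terms are integrable in time by Lemma~\ref{L.basic}. If $f\ge\ell>1/\bar\kappa$ on $[t_1,t_2]$, it follows that $f(t_2)\le f(t_1)+o(1)$ as $t_1\to\infty$. So $f$ crosses an interval above $1/\bar\kappa$ upwards only finitely often. In the same way it crosses an interval below $1/\bar\kappa$ downwards only finitely often. Hence $f$ has a limit $f_\infty\le\rho$.

If $f_\infty=1/\bar\kappa$, we are done. Otherwise \eqref{corrector} gives $\int_0^\infty\av{n^\lambda}\dd t<\infty$. The expected number of jumps is then finite, so $\EE\sup_tN_t<\infty$. Since $Z\to0$, almost every path is absorbed. Dominated convergence gives $\EE N_t\to0$, that is, $f_\infty=\rho$.

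We must exclude $f_\infty=\rho>1/\bar\kappa$. In that case choose $\ell\in(1/\bar\kappa,\rho)$ and $t_0>0$ with $f\ge\ell$ on $[t_0,\infty)$. For $n>n_0$ we condition on the set $\{N_{t_0}=n\}$, which has positive measure. By \eqref{corrector}, the process $\varphi(X_t,N_t)$, stopped when $N_t=n_0$, is a uniformly integrable submartingale, and it is stopped almost surely. Thus $\min_x\varphi(x,n)\le\max_x\varphi(x,n_0)$, which is false for large $n$. \qed

\section{Proof of Theorem \ref{T.rates}}\label{S.rates}

Let $r(x)=\operatorname{dist}(x,x_*)$, $V=\kappa_*-\kappa\asymp r^2$ and $u=\kappa_*f-1$. Then $\kappa f-1=u-fV$. We set
\[
U(t)=1+\int_0^tu_+(s)\dd s,\qquad p=\frac1{1-\lambda},
\]
and record that
\[
n\sim\big((1-\lambda)y(n)\big)^p,\qquad p\alpha=\frac1\gamma,\qquad\gamma=1-\lambda+\beta,\qquad\frac\delta\gamma=2-\alpha.
\]
By Theorem~\ref{T.main}, the mass $\av n_t$ is bounded below by a positive constant.

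The exponents come from the following balance. A cluster at distance $r$ from $x_*$ falls behind one at $x_*$ at the rate $n^\lambda r^2$, and it diffuses over a distance $(n^{-\delta}t)^{1/2}$. The relations $n\sim n^\lambda r^2t$ and $r^2\sim n^{-\delta}t$ give $n\sim t^{1/\gamma}$, $y\sim t^\alpha$ and $r^2\sim t^{\alpha-1}$. The same balance governs enhanced dissipation at a critical point of a shear flow \cite{BCZ}, with the size in the role of the streamwise variable.

The proof first reduces all estimates to the single bound $U(t)\lesssim t^\alpha$. We then show that if $U(t)/t^\alpha$ were large for too long, the clusters that come to rest very close to $x_*$ would acquire more mass than is available.

\subsection{A weighted moment inequality}

\begin{lemma}\label{L.moment}
For $q\in\{1-\lambda,2-\lambda\}$ and $1\le s\le t$ we have
\begin{equation}\label{moment}
\av{n^q}_t+\int_s^t\av{n^{q+\lambda-1}(r^2+n^{-\beta})}\dd\tau\lesssim\av{n^q}_s+\int_s^tu_+\av{n^{q+\lambda-1}}\dd\tau.
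\end{equation}
\end{lemma}

\begin{proof}
We use the test function $\varphi=n^q(K+e^{-S})$, where $S=n^\beta V$ and $K$ is large. The assumptions on $\kappa$ give $|\nabla V|^2\le CV$ and $\Delta V\ge b-CV$. Hence
\[
\Delta e^{-S}=n^\beta e^{-S}\big(-\Delta V+n^\beta|\nabla V|^2\big)\le n^\beta(-b+CS).
\]
It follows that $D_n\Delta\varphi\le n^{q+\lambda-1}(-bn^{-\beta}+C_1V)$, with constants independent of $K$. By Taylor's formula the jump part of $\LL\varphi$ equals
\[
n^\lambda(u-fV)\partial_n\varphi+O(Kn^{q+\lambda-2}),\qquad\text{where}\quad\partial_n\varphi=n^{q-1}(qK+O(1)).
\]
Since $f$ is bounded below, we can fix $K$ so large that $f\partial_n\varphi\ge(C_1+1)n^{q-1}$. Since $\beta<1$, the remainder is of lower order for large $n$, and we obtain
\[
\LL\varphi\le n^{q+\lambda-1}\big(Cu_+-b(V+n^{-\beta})\big)+C\one_{n\le n_0}.
\]
The claim follows from \eqref{weak}, Lemma~\ref{L.basic}(ii) and $Z(s)\le\av{n^q}_s$.
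\end{proof}

Taking $q=2-\lambda$ and $s=1$ gives
\begin{equation}\label{key}
\av{n^{2-\lambda}}_t+\int_1^t\av{n(r^2+n^{-\beta})}\dd\tau\lesssim U(t).
\end{equation}
Jensen's inequality for the normalized mass distribution shows that $\av{n^{1-\beta}}_\tau\gtrsim\av{n^{2-\lambda}}_\tau^{-\beta p}\gtrsim U(t)^{-\beta p}$ for $1\le\tau\le t$. Inserting this into \eqref{key} and using $1+\beta p=1/\alpha$, we find
\begin{equation}\label{Ulower}
U(t)\gtrsim t^\alpha.
\end{equation}
In particular $u$ becomes positive, and by Lemma~\ref{L.basic}(i) it is nonnegative from then on. For large starting times $s$, equation \eqref{yeq} therefore reads
\begin{equation}\label{yU}
y(N_t)=y(n)+U(t)-U(s)-\int_s^t\big(f(\tau)V(X_\tau)+e_\tau\big)\dd\tau+M_t.
\end{equation}
The terms $e$ and $M$ are small on the scale $t^\alpha$ as long as $N_t\gtrsim t^{1/\gamma}$, because $\beta<1$ and
\begin{equation}\label{small}
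t^{-1/\gamma}=t^{\alpha-1-(1-\beta)/\gamma},\qquad t^{-\lambda/\gamma}=t^{2\alpha-1-(1-\beta)/\gamma}.
\end{equation}

\subsection{Clusters that stay near the maximum}

The next lemma provides a supply of well-placed clusters at any time at which $U$ has the expected size.

\begin{lemma}\label{L.steer}
For every $L\ge1$ there is a constant $K_L$ with the following property. Let $\Lambda\ge1$ and let $\theta>0$ be sufficiently small. Then there is $b=b(L,\Lambda,\theta)>0$ such that, for all sufficiently large $s$ with $U(s)\le Ls^\alpha$, the paths satisfying
\[
\frac\theta4s^{\alpha-1}\le r(X_t)^2\le\theta s^{\alpha-1},\qquad y(N_t)\ge\frac{s^\alpha}{K_L},\qquad|y(N_t)-U(t)|\le K_Ls^\alpha
\]
for all $t\in[s,\Lambda s]$ have $\PP$-measure at least $bs^{-1/\gamma}$.
\end{lemma}

\begin{proof}
Write $w^2=s^{\alpha-1}$. By \eqref{key} and Markov's inequality there are a time $s'\in[s/2,3s/4]$ and $K=K(L)\ge1$ such that at time $s'$ at least half of the mass on the membrane lies in
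\[
\{(x,n):r(x)^2\le Kw^2,\ s^\alpha/K\le y(n)\le Ks^\alpha\}.
\]
The number of clusters in this set is at least $b(L)s^{-1/\gamma}$. It suffices to show that, started at time $s'$ from any point of the set, the process has the stated properties with probability bounded below.

For $a\in(0,1)$, consider the event that the Brownian motion in \eqref{clock} satisfies
\[
r(B_Q)^2\le4Kw^2\ \text{ for }Q\le aw^2,\qquad\frac\theta4w^2\le r(B_Q)^2\le\theta w^2\ \text{ for }aw^2\le Q\le\frac{w^2}a.
\]
In normal coordinates at $x_*$, rescaled by $w$, the process $B$ converges to Euclidean Brownian motion as $w\to0$. So this event has probability at least $b(K,a,\theta)>0$, uniformly in the starting point and in large $s$.

Let $\zeta$ be the minimum of $\Lambda s$ and the first time at which $y(N_t)\le s^\alpha/(2K)$. By \eqref{small}, $\int_{s'}^\zeta e_\tau\dd\tau=o(s^\alpha)$ and $W_\zeta=o(s^{2\alpha})$. By Doob's inequality, outside an event of probability $o(1)$, the terms $e$ and $M$ in \eqref{yU} contribute at most $s^\alpha/(8K)$ up to time $\zeta$. We work on the intersection of the two good events.

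Up to time $s\wedge\zeta$ we have $y(N_t)\le(K+L+1)s^\alpha$, and hence $Q_t'\ge b(L)w^2/s$. Up to time $\zeta$ we have $Q_t'\le C(L)w^2/s$. For small $a$ it follows that $Q_\zeta\le w^2/a$, and that the period during which $Q_t\le aw^2$ has length at most $as/b(L)<s/4$. Therefore
\[
\int_{s'}^\zeta fV(X_\tau)\dd\tau\le C\Big(\frac{Ka}{b(L)}+\theta\Lambda\Big)s^\alpha\le\frac{s^\alpha}{8K}
\]
if $a$ and $\theta$ are small. Now \eqref{yU} gives $y(N_\zeta)\ge3s^\alpha/(4K)$, so that $\zeta=\Lambda s$. The assertions follow with $K_L=2K+L$.
\end{proof}

We now estimate the mass that such a cluster acquires if $U$ is too large. Its size is then almost determined by $U$, so its diffusivity is almost deterministic. This allows us to use a barrier of Krylov-Safonov type \cite{KS} with an exponent close to the Gaussian value $d/2$.

Since $\beta<2/d$, we can fix $\mu\in(d/2,1/\beta)$ and $\iota>0$ with $\mu'\coloneqq(1+3\iota)(d/2+\iota)<\mu$. Let $\nu=(1-\mu\beta)/\gamma>0$. For $t\le T$ define
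\[
\omega_T(t)=T^{\alpha-1}+\frac D{1+2\iota}\int_t^T\big((1-\lambda)U(\tau)\big)^{-\delta p}\dd\tau.
\]
Using $U(\tau)\lesssim\tau$ if $T\ge2t$, and the first term if $T\le2t$, we see that for large $t$
\begin{equation}\label{omegalower}
\omega_T(t)\ge t^{-C}\qquad\text{uniformly in }T\ge t.
\end{equation}

\begin{lemma}\label{L.barrier}
There are $\varepsilon,b>0$ and $L,s_0\ge1$ with the following property. Suppose that $s_0\le s\le T$ and $U(t)\ge Lt^\alpha$ on $[s,T]$. If $|y(n)-U(s)|\le\varepsilon U(s)$ and $r(x)^2\le\omega_T(s)$, then
\[
\EE_{s,x,n}N_T\ge b\,s^{1/\gamma}(T/s)^\nu.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_T$. Fix an integer $k\ge3$ with $(1+\iota)(k-1)\ge k$ and $k(1-\mu'/\mu)^2\ge\mu'$. Choose $\varepsilon\in(0,\frac18)$ such that for large $t$ and every size $j$
\begin{equation}\label{ratio}
|y(j)-U(t)|\le2\varepsilon U(t)\qquad\Longrightarrow\qquad a\coloneqq\frac{D_j}{|\omega'(t)|}\in[1+\iota,1+3\iota].
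\end{equation}
On $[s,T]$ we have $\omega(t)\le Ct^{\alpha-1}$, with $C$ independent of $L\ge1$. Let $\zeta$ be the first time in $[s,T]$ at which $r(X_t)^2\ge4k\omega(t)$ or $|M_t|\ge t^\alpha$, and let $\zeta=\infty$ if there is none.

{\bf Step 1:} Let $t\le T$ and $t<\zeta$, and suppose that $y(N_\tau)\ge U(\tau)/2$ for $s\le\tau<t$. By \eqref{yU} and \eqref{small},
\[
|y(N_t)-U(t)|\le\varepsilon U(s)+Ckt^\alpha\le2\varepsilon U(t),
\]
provided $L$ is large. By right-continuity the condition $y(N_t)\ge U(t)/2$ can therefore not fail before $\zeta$. So the estimate holds for all such $t$. In particular \eqref{ratio} applies with $j=N_t$, and $N_t\gtrsim t^{1/\gamma}$.

By \eqref{small} there is $\sigma\in(0,\alpha)$ with $W_{t\wedge\zeta\wedge T}\lesssim t^{2\alpha-2\sigma}$. Applying \eqref{expmart} with $\theta=\pm t^{\sigma-\alpha}$ gives
\begin{equation}\label{fail}
\PP_{s,x,n}\big(t\le\zeta\le2t,\ |M_\zeta|\ge\zeta^\alpha\big)\le Ce^{-t^\sigma}\qquad\text{for }t\ge s.
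\end{equation}

{\bf Step 2:} Let $v=1-r^2/(4k\omega)$ and $\varphi=\omega^{-\mu}v_+^k$. For large $s_0$ the support of $\varphi$ lies in a small ball in which $r^2$ is smooth, $|\nabla r^2|^2=4r^2$ and $\Delta r^2\le2d+4\iota$. Where $v>0$ and \eqref{ratio} holds, we compute
\begin{align*}
(\partial_t+D_j\Delta)\varphi&\ge\frac{|\omega'|v^{k-2}}{\omega^{\mu+1}}\Big(\mu v^2-kv(1-v)+a(k-1)(1-v)-a\big(\tfrac d2+\iota\big)v\Big)\\
&\ge\frac{|\omega'|v^{k-2}}{\omega^{\mu+1}}\Big(\mu v^2-\mu'v+k(1-v)^2\Big)\ge0.
\end{align*}
The last inequality is clear for $v\ge\mu'/\mu$ and follows from the choice of $k$ otherwise.

Hence $\varphi(t,X_t)$, stopped at $\zeta$, is a submartingale. It vanishes at $\zeta$ if $r(X_\zeta)^2\ge4k\omega(\zeta)$. With \eqref{omegalower} and \eqref{fail} we get
\[
\frac34\,\omega(s)^{-\mu}\le\varphi(s,x)\le\omega(T)^{-\mu}\,\PP_{s,x,n}(\zeta=\infty)+C\sum_{i\ge0}(2^is)^Ce^{-(2^is)^\sigma}.
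\]
For large $s_0$ the last term is at most $\frac14$, and $\omega(s)\le1$. Thus
\[
\PP_{s,x,n}(\zeta=\infty)\ge\frac12\Big(\frac{\omega(T)}{\omega(s)}\Big)^\mu\gtrsim\Big(\frac sT\Big)^{\mu\beta/\gamma}.
\]
On this event $N_T\gtrsim T^{1/\gamma}$, which proves the lemma.
\end{proof}

\subsection{The scaling laws}

{\bf Step 1:} We prove that $U(t)\lesssim t^\alpha$. Take $\varepsilon$ and $L$ from Lemma~\ref{L.barrier}, and call a time $s$ regular if $U(s)\le Ls^\alpha$.

There are arbitrarily large regular times. Otherwise we fix a large $s$ with $U(t)\ge Lt^\alpha$ for all $t\ge s$, and a size $n$ with $|y(n)-U(s)|\le1$. By \eqref{omegalower}, Lemma~\ref{L.barrier} applies for all $T\ge s$ and all $x$ in a fixed ball around $x_*$. As $c_n(s,\cdot)>0$, this gives $\EE N_T\to\infty$, a contradiction.

Now fix $\Lambda\ge2$ with $K_L\le\varepsilon L\Lambda^\alpha$. Let $s$ be a large regular time, and suppose that $(s,T)$ contains no regular time for some $T\ge2\Lambda s$. Lemma~\ref{L.steer}, applied with $2\Lambda$ in place of $\Lambda$, shows that
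\[
\rho\ge\EE N_{2\Lambda s}\gtrsim s^{-1/\gamma}\big(U(2\Lambda s)-K_Ls^\alpha\big)_+^p.
\]
So $U(2\Lambda s)\lesssim s^\alpha$, and therefore $\omega_T(\Lambda s)\ge\theta s^{\alpha-1}$ for some small $\theta>0$ independent of $s$ and $T$.

We apply Lemma~\ref{L.steer} again with this $\theta$. Since $K_Ls^\alpha\le\varepsilon U(\Lambda s)$, the number of clusters that satisfy the hypotheses of Lemma~\ref{L.barrier} at time $\Lambda s$ is at least $bs^{-1/\gamma}$. By the Markov property,
\[
\rho\ge\EE N_T\gtrsim(T/s)^\nu.
\]
Hence there is a constant $C$ such that $[t,Ct]$ contains a regular time for every large $t$. As $U$ is nondecreasing, $U(t)\le L(Ct)^\alpha$. Together with \eqref{Ulower}, this proves the last relation in \eqref{rates1}.

{\bf Step 2:} The upper bounds for $\av{n^{2-\lambda}}_t$ and for the time average of $R^2$ now follow from \eqref{key}. After enlarging $L$, Lemma~\ref{L.steer} applies at all large times. Taking $\Lambda=1$ gives
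\[
Z(t)\gtrsim t^{-1/\gamma},\qquad\av{n^{2-\lambda}}_t\gtrsim t^\alpha,\qquad R(t)^2\gtrsim t^{\alpha-1}.
\]
This completes the proof of \eqref{rates2}.

For the upper bound on $Z$ we use \eqref{moment} with $q=1-\lambda$ on $[t,2t]$. By Jensen's inequality, $\av{n^{-\beta}}\gtrsim Z^{1+\beta}$ and $\av{n^{1-\lambda}}\lesssim Z^\lambda$. The lower bound on $Z$ gives $Z(t)^\lambda\lesssim t^\alpha Z(t)$. Hence
\[
tZ(2t)^{1+\beta}\lesssim t^\alpha Z(t).
\]
For $\hat Z(t)=t^{1/\gamma}Z(t)$ this reads $\hat Z(2t)^{1+\beta}\le C\hat Z(t)$. Since $\beta>0$, iteration shows that $\hat Z$ is bounded, and \eqref{rates1} follows.

{\bf Step 3:} Finally let $\delta\le1$. We use \eqref{energy} with $\eta(s)=\frac12(s-z_*)^2$, for which $H\asymp u^2+R^2$. By H\"older's inequality,
\[
H'\lesssim\av{n^{1-\delta}}\lesssim Z^\delta\lesssim t^{\alpha-2}.
\]
Moreover $\int_{t/2}^tH\dd\tau\lesssim U(t)\lesssim t^\alpha$ by \eqref{key}, so $H(s)\lesssim t^{\alpha-1}$ for some $s\in[t/2,t]$. Integrating from $s$ to $t$ gives $R(t)^2\lesssim H(t)\lesssim t^{\alpha-1}=t^{-\beta/\gamma}$. \qed

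\begin{thebibliography}{AAWW08}

\bibitem[AAWW08]{AAWW} S.~J. Altschuler, S.~B. Angenent, Y.~Wang and L.~F. Wu. On the spontaneous emergence of cell polarity. \emph{Nature}, 454:886--889, 2008.

\bibitem[BCP86]{BCP} J.~M. Ball, J.~Carr and O.~Penrose. The Becker-D\"oring cluster equations: basic properties and asymptotic behaviour of solutions. \emph{Comm. Math. Phys.}, 104:657--692, 1986.

\bibitem[BCZ17]{BCZ} J.~Bedrossian and M.~Coti Zelati. Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows. \emph{Arch. Ration. Mech. Anal.}, 224:1161--1204, 2017.

\bibitem[CGV02]{CGV} J.-F. Collet, T.~Goudon and A.~Vasseur. Some remarks on large-time asymptotic of the Lifshitz-Slyozov equations. \emph{J. Stat. Phys.}, 108:341--359, 2002.

\bibitem[ES21]{ES} C.~Eichenberg and A.~Schlichting. Self-similar behavior of the exchange-driven growth model with product kernel. \emph{Comm. Partial Differential Equations}, 46:498--546, 2021.

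\bibitem[KO02]{KO} R.~V. Kohn and F.~Otto. Upper bounds on coarsening rates. \emph{Comm. Math. Phys.}, 229:375--395, 2002.

\bibitem[KS80]{KS} N.~V. Krylov and M.~V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 44:161--175, 1980.

\bibitem[LW98]{LW} Ph.~Lauren\c{c}ot and D.~Wrzosek. The Becker-D\"oring model with diffusion. II. Long time behaviour. \emph{J. Differential Equations}, 148:268--291, 1998.

\bibitem[Nie03]{N03} B.~Niethammer. On the evolution of large clusters in the Becker-D\"oring model. \emph{J. Nonlinear Sci.}, 13, 2003. doi:10.1007/s00332-002-0535-8.

\bibitem[NRV20]{NRV} B.~Niethammer, M.~R\"oger and J.~J.~L. Vel\'azquez. A bulk-surface reaction-diffusion system for cell polarization. \emph{Interfaces Free Bound.}, 22:85--117, 2020.

\bibitem[NRV26]{NRV2} B.~Niethammer, M.~R\"oger and J.~J.~L. Vel\'azquez. Localization properties of a free boundary problem for cell polarization. arXiv:2609.20609, 2026.

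\bibitem[PN23]{PN} L.~Pohl and B.~Niethammer. A Becker-D\"oring type model for cell polarization. \emph{J. Stat. Phys.}, 190, 2023. doi:10.1007/s10955-023-03144-0.

\bibitem[WLJ17]{WLJ} C.~A. Weber, C.~F. Lee and F.~J\"ulicher. Droplet ripening in concentration gradients. \emph{New J. Phys.}, 19:053021, 2017.

\end{thebibliography}

\end{document}
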